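\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}{Remark}[section]
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sT}{\mathsf{T}}
\allowdisplaybreaks

\begin{document}

\title[Mean-field limit for ions with Boltzmann electrons]
{Mean-field limit and charge renormalization\\ for ions with Boltzmann electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mean-field limit of $N$ ions of radius $r$ moving through Maxwell--Boltzmann electrons on $\T^d$. For $d\ge2$, the known derivations of ion dynamics require $r\gg N^{-1/d}$, and the case of point ions was left open. For cold data in dimension two, we derive the ionic Euler--Poisson system from point ions. In dimension three we find the critical radius $r=a_*/(N\log N)$, with an explicit $a_*$. Above it, the expected limit holds for cold data. Below it, electrons condense on the ions, and the limit carries an explicit renormalized charge. If $Nr\log N\to0$, the mean-field limit to the ionic Vlasov--Poisson system is false for smooth chaotic data, and for $r\le N^{-5}$ the limit is free transport. The proof uses the relative entropy of the electrons around an approximate potential which resolves every ion.
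\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and our results}
Consider $N$ ions on the torus $\T^d=\mathbb{R}^d/\mathbb{Z}^d$, $d=2,3$. Each carries the charge $1/N$, spread over a ball of radius $r$, and moves through electrons in thermal equilibrium:
\begin{equation}\label{ions}
\left\{\begin{aligned}
&\dot x_i=v_i,\qquad \dot v_i=-(\chi_r*\nabla\Phi)(x_i),\qquad 1\le i\le N,\\
&-\Delta\Phi+e^{\Phi}=\mu:=\chi_r*\nu,\qquad \nu:=\frac1N\sum_{i=1}^N\delta_{x_i}.
\end{aligned}\right.
\end{equation}
Here $e^\Phi$ is the electron density and $\chi_r=r^{-d}\chi(\cdot/r)$. The shape $\chi$ is a smooth, radial, nonincreasing probability density with $\{\chi>0\}=B_1$. Let $g$ be the solution of $-\Delta g=\delta_0-1$ with mean zero. Point ions, that is $r=0$, formally obey
\begin{equation}\label{points}
\dot x_i=v_i,\qquad \dot v_i=-\frac1N\sum_{j\ne i}\nabla g(x_i-x_j)+(\nabla g*e^\Phi)(x_i),\qquad -\Delta\Phi+e^\Phi=\nu .
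\end{equation}

As $N\to\infty$ and $r\to0$, one expects the empirical measure $\frac1N\sum_i\delta_{(x_i,v_i)}$ to approach a solution of the ionic Vlasov--Poisson system
\begin{equation}\label{vp}
\partial_tf+v\cdot\nabla_xf-\nabla_x\phi\cdot\nabla_vf=0,\qquad -\Delta\phi+e^\phi=\int f\,\dd v .
\end{equation}
For cold ions, $f=\rho\,\delta_{v=u}$, this is the case $Z=1$ of the Euler--Poisson system
\begin{equation}\label{ep}
\left\{\begin{aligned}
&\partial_t\rho+\nabla\cdot(\rho u)=0,\\
&\partial_tu+u\cdot\nabla u+Z\nabla\phi=0,\\
&-\Delta\phi+e^\phi=Z\rho .
\end{aligned}\right.
\end{equation}

Griffin-Pickering \cite{GP} derived \eqref{vp} for $r\ge N^{-1/d+\varepsilon}$, and recorded the limit for point ions as an open problem. This leaves the question of how small the ions may be, and of what happens when they are smaller. We show that for cold data there is no restriction in dimension two. In dimension three there is a sharp threshold, and the expected limit is false for point-like ions.

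For $d=3$, define
\begin{equation}\label{Za}
a_*=\int_{\mathbb{R}^3}\frac{\chi(y)}{8\pi|y|}\,\dd y,\qquad
Z(a)=\int_{|y|>b(a)}\chi(y)\,\dd y,\qquad a\in[0,\infty].
\end{equation}
Here $b(a)=0$ if $a\ge a_*$. If $a<a_*$, then $b(a)\in(0,1]$ is the unique root of
\[
\int_{|y|>b}\frac{\chi(y)}{8\pi|y|}\,\dd y=a .
\]
Thus $Z(a)$ increases continuously from $Z(0)=0$ to $Z(a_*)=1$.

\smallskip
\textbf{Notations.} Throughout, $r=r_N\to0$ as $N\to\infty$, and $L=\log(1/r)$. We set
\[
\eta=N^{-3/4},\quad G(\tau)=\frac1\tau\quad(d=3);\qquad\quad \eta=N^{-2},\quad G(\tau)=\log\frac1\tau\quad(d=2).
\]
Then $N\eta^d\to0$ and $G(\eta)/N\to0$. We write $X=(x_1,\dots,x_N)$, $\chi_i=\chi_r(\cdot-x_i)$ and $\|m\|_{-1}^2=\iint g(x-y)\,\dd m(x)\,\dd m(y)$. The cutoff $\vartheta$ is smooth, radial and nonincreasing, with $\vartheta=1$ on $B_1$ and $\vartheta=0$ outside $B_2$. Radial functions are identified with their profiles. The function
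\[
h(s)=se^s-e^s+1
\]
satisfies
\begin{equation}\label{h}
h(s)\ge c\min(s^2,1),\qquad e^s\le C(1+h(s)),\qquad 0\le e^s-1-s\le h(s)+s^2 .
\end{equation}
The constants $c,C>0$ do not depend on $N$, $r$ or $X$, and $N$ is always large.

We call a sequence of initial positions \emph{prepared for} a bounded probability density $\rho^\ini$ if
\begin{equation}\label{prep}
\nu^\ini\rightharpoonup\rho^\ini,\qquad
\frac1{N^2}\sum_{i\ne j}g(x_i^\ini-x_j^\ini)\to\|\rho^\ini\|_{-1}^2,\qquad
\min_{i\ne j}|x_i^\ini-x_j^\ini|>2\eta .
\end{equation}

Our first result concerns cold ions.

\begin{theorem}\label{thm1}
Assume one of the following.
\begin{itemize}
\item[(a)] $d=2$, $Z=1$, and $r_N\ge0$ is any sequence tending to zero. The value $r_N=0$ stands for the point ions \eqref{points}.
\item[(b)] $d=3$, $r_N\to0$, $Nr_N\log N\to a\in(0,\infty]$, and $Z=Z(a)$.
\end{itemize}
Let $[\rho,u,\phi]$ be a smooth solution of \eqref{ep} on $[0,T]\times\T^d$ with $\rho\ge0$ and $\int\rho=1$. Suppose that the initial positions are prepared for $\rho(0)$, and that $\frac1N\sum_i|v_i^\ini-u(0,x_i^\ini)|^2\to0$. Then
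\begin{equation}\label{conv}
\sup_{0\le t\le T}\bigg\{\frac1N\sum_{i=1}^N|v_i(t)-u(t,x_i(t))|^2+\sup_{\|\xi\|_{C^1}\le1}\Big|\int\xi\,\dd(\nu(t)-\rho(t))\Big|\bigg\}\to0 .
\end{equation}
If $r_N>0$, then also $\nabla\Phi\to\nabla\phi$ in $L^1$ and $e^\Phi\rightharpoonup e^\phi+(1-Z)\rho$ as measures, for every $t\in[0,T]$.
\end{theorem}

The second result concerns general velocity distributions.

\begin{theorem}\label{thm2}
Let $d=3$, and let the $(x_i^\ini,v_i^\ini)$ be independent, with a bounded and compactly supported density $f^\ini$.
\begin{itemize}
\item[(i)] Suppose that $Nr_N\log N\to0$. For every $\varepsilon>0$, with probability tending to one,
\begin{equation}\label{nowork}
\sup_{t\ge0}\frac1N\sum_{i=1}^N|v_i(t)|^2\le\iint|v|^2f^\ini\,\dd x\,\dd v+\varepsilon .
\end{equation}
Suppose in addition that $f^\ini=\rho^\ini(x)M(v)$ is smooth, with $M$ a radial probability density and $\rho^\ini$ not constant. Let $f$ be the classical solution of \eqref{vp}. Then there is $t_0>0$ such that, for each $t\in(0,t_0]$, the empirical measure does not converge weakly to $f(t)$ in probability.
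\item[(ii)] Suppose that $0<r_N\le N^{-5}$, and let $T>0$. With probability tending to one,
\[
\sup_{0\le t\le T}\max_i\big\{|x_i(t)-x_i^\ini-tv_i^\ini|+|v_i(t)-v_i^\ini|\big\}\le N^{-3/2}.
\]
In particular, the mean-field limit is the free transport equation $\partial_tf+v\cdot\nabla_xf=0$.
\end{itemize}
\end{theorem}

\begin{rem}\label{iid}
Independent positions with a bounded density satisfy \eqref{prep} in probability. The first two conditions are laws of large numbers, since $g\in L^2$. The third fails with probability at most $CN^2\eta^d\to0$. Passing to almost surely convergent subsequences, we see that Theorem \ref{thm1} holds in probability for such positions.
\end{rem}

\begin{rem}
The threshold $a_*$ is sharp. If $a<a_*$, a fraction $1-Z(a)>0$ of the electrons travels with the ions, and \eqref{ep} is a different system from the expected one. For instance, its plane waves about $\rho=1$ have squared frequency $Z^2|k|^2/(Z+|k|^2)$, which is strictly increasing in $Z$.
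\end{rem}

\begin{rem}
Theorem \ref{thm1} requires cold data, as does the theorem of Duerinckx and Serfaty \cite{Se} for the linear Poisson equation. We do not derive \eqref{vp} for warm data at radii below those of \cite{GP}. In the range $N^{-5}<r\ll(N\log N)^{-1}$ we disprove the expected limit, but we do not identify the limit for general data.
\end{rem}

\subsection{Previous works}
\subsubsection{Mean-field limits}
For pair interactions, the Vlasov equation was derived by Dobrushin \cite{Do} for Lipschitz forces and by Hauray and Jabin \cite{HJ} for weakly singular ones. Lazarovici and Pickl \cite{LP} treated the Coulomb force with the cutoff $N^{-1/3+\varepsilon}$. See \cite{GP} for the smaller cutoffs reached later by Grass and by Feistl-Held and Pickl. For cold data, Duerinckx and Serfaty \cite{Se} removed the cutoff by a renormalized version of Brenier's modulated energy \cite{Br}.

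The force in \eqref{ions} is not a sum of pair forces, and less is known. In dimension one, the limit was proved by Han-Kwan and Iacobelli \cite{HKI}; see Ben-Porat, Chen and Yuan \cite{BCY} for a quantum version. For $d=2,3$, Griffin-Pickering and Iacobelli \cite{GPI1} treated extended charges with $r\ge N^{-1/(d(d+2))+\varepsilon}$. The closest earlier work is \cite{GP}, which reaches $r\ge N^{-1/d+\varepsilon}$. There the field is evaluated at the centre of each ion. We average it over the ion, so that energy is conserved. Both versions reduce formally to \eqref{points}.

\subsubsection{Kinetic and fluid models for ions}
The Maxwell--Boltzmann law for the electrons is discussed in \cite{BGNS}, and global classical solutions of \eqref{vp} are constructed in \cite{GPI2}. Small global irrotational ion flows in $\mathbb{R}^3$ were found by Guo and Pausader \cite{GuoP}, and without pressure by Ertzbischoff, Jurja and Widmayer \cite{EJW}. Li and Wang \cite{LW} derived the ionic Euler--Poisson system from the ionic Vlasov--Poisson--Boltzmann system by a Hilbert expansion; see also \cite{YZW}. The relative entropy of the electrons was used earlier by Han-Kwan \cite{HK} for the quasineutral limit, and by Choi, Koo and Song \cite{CKS} for a hydrodynamic limit.

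\subsubsection{The Poisson--Boltzmann equation with concentrated charges}
In dimension two, the equation $-\Delta\Phi+e^\Phi=\nu$ admits atoms of mass at most $4\pi$ \cite{Va}. In dimension three it has no solution with atoms, and regularized solutions lose charge in the limit \cite{BLOP,BMP}. So \eqref{points} has a meaning for $d=3$ only through \eqref{ions} with a very small $r$. The saturation of the effective charge of a small body is well known in the physics of colloids \cite{Al}. To our knowledge, its effect on the mean-field dynamics had not been proved.

\subsection{Main difficulties and our strategies in the proof}
\subsubsection{The critical radius}
We begin with a heuristic count for $d=3$. One ion creates a potential of order $1/(Nr)$ in a volume of order $r^3$. The electrons in this volume have a mass comparable to $1/N$ once the potential reaches $\log(1/(Nr^3))\approx2\log N$. This happens when $r\approx1/(N\log N)$. At that radius the total self-energy is of order $\log N$, whereas the macroscopic motion is driven by energies of order one. The self-energy must therefore be subtracted with an error $o(1)$.

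\subsubsection{The energy of the remainder}
Our starting point is an idea of \cite{LW}. There the potential is written as $\Phi=\Psi+\psi$, where $\Psi$ is the whole truncated expansion and not only its leading term. The exponential is kept intact, and the remainder is measured by
\[
\int\Big(\frac12|\nabla\psi|^2+e^\Psi h(\psi)\Big),
\]
whose second term controls $\psi$ itself. In \cite{LW}, $\Psi$ is bounded and $\psi$ is uniformly small. We use the same functional with an expansion in space: $\Psi$ contains the exact nonlinear potential of every ion, in the manner of the correctors of Cioranescu and Murat \cite{CM}. The weight $e^\Psi$ then describes the condensed electrons. No pointwise smallness is available, and none is needed.

\subsubsection{Close encounters}
We have no lower bound on the distances between the ions at positive times. A sum of one-ion potentials would make $e^\Psi$ far too large in a cluster, so we take their \emph{maximum}. Each ion then misses the part of its field energy which lies outside its Voronoi cell. This missing energy enters with a good sign and controls the distances to nearest neighbours.

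\subsubsection{The work of the forces}
As in \cite{Se}, we express the work along the limiting velocity through a stress tensor, and we use radii given by the nearest neighbours. We freeze the velocity near each isolated ion, so that its electron cloud does not contribute. For overlapping ions we prove an alternative. Either their charge is controlled by the local field energy, or they have attracted enough electrons to be controlled by the entropy.

\subsection{Outline of the paper}
Section \ref{sec2} constructs the potential of one ion and computes its effective charge. Section \ref{sec3} expands the energy of an arbitrary configuration, and Section \ref{sec4} estimates the work of the forces. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec5} and \ref{sec6}. Appendix \ref{app} treats the passage to point ions in dimension two.

\section{Coefficients of the Expansion}\label{sec2}
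Until the end of Section \ref{sec4} we take $r>0$. By passing to subsequences, we may assume that one of the following cases holds for all $N$:
\begin{itemize}
\item[(I)] $r\ge\eta/100$;
\item[(II)] $r<\eta/100$, and either $d=2$ or $Nr\log N\to\infty$;
\item[(III)] $d=3$ and $Nr\log N\to a\in[0,\infty)$, so that again $r<\eta/100$.
\end{itemize}
We have $Z=1$ in (I) and (II), and we set $Z=Z(a)$ in (III).

In case (I), put $w=0$. In the other cases, let $w$ be the solution of
\begin{equation}\label{w}
-\Delta w+e^w-1=\frac1N\chi_r\quad\text{in }B_\eta,\qquad w=0\quad\text{on }\partial B_\eta,
\end{equation}
extended by zero. The effective charge and the self-energy are
\[
Z_N=1-N\int(e^w-1),\qquad S_N=\int\Big(w\chi_r-\frac N2|\nabla w|^2-N(e^w-1)\Big).
\]
Let $A=B_\eta$ in case (II), and $A=B_\eta\setminus B_{12r}$ in case (III).

\begin{proposition}\label{prop-w}
In cases {\rm(II)} and {\rm(III)}, the function $w$ is radial, nonnegative and nonincreasing, and $0\le Z_N\le1$. It satisfies
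\begin{gather}
|\nabla w|\le\frac CN\max(|x|,r)^{1-d},\qquad |\nabla w|\ge\frac{cZ_N}{N}|x|^{1-d}\quad\text{for }r\le|x|<\eta,\label{gradw}\\
N\int_Ae^{2w}\to0,\qquad Z_N\to Z .\label{tail}
\end{gather}
In case {\rm(II)}, $\|w\|_\infty=o(L)$.
\end{proposition}

\begin{proof}
\emph{Step 1. General bounds.} By uniqueness and the maximum principle, $w$ is radial and
\begin{equation}\label{maxw}
0\le e^w-1\le\frac{\|\chi\|_\infty}{Nr^d}.
\end{equation}
On the half ball $\{x^1>0\}$ we have $(-\Delta+e^w)\partial_1w=\partial_1\chi_r/N\le0$, and $\partial_1w\le0$ on its boundary. Hence $w$ is nonincreasing. Gauss' law gives
\[
|\partial B_\tau|\,|w'(\tau)|=\int_{B_\tau}\Big(\frac{\chi_r}N-e^w+1\Big),\qquad 0<\tau\le\eta .
\]
The right-hand side is at most $CN^{-1}\min(1,(\tau/r)^d)$. It is nonincreasing on $[r,\eta]$, and it equals $Z_N/N$ at $\tau=\eta$. This proves \eqref{gradw} and $0\le Z_N\le1$.

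\emph{Step 2. Case} (II). We integrate \eqref{gradw}. If $d=2$, then
\[
w\le\frac CN\Big(1+\log\frac{\eta}{\max(|x|,r)}\Big)\quad\text{in }B_\eta,
\]
so $w=o(L)$ and $\int_{B_\eta}e^{2w}\le C\eta^2$. If $d=3$, then $w\le C/(Nr)=o(\log N)$, so $w=o(L)$ and $N\int_{B_\eta}e^{2w}\le N^{-5/4+o(1)}$. In both dimensions $Z_N\to1$ follows.

\emph{Step 3. Case} (III). By \eqref{maxw}, $w\le3L$. Since $w$ is subharmonic in $B_\eta\setminus B_r$, we get
\begin{equation}\label{decay}
w\le\frac{3Lr}{|x|}.
\end{equation}
Thus $e^{2w}\le r^{-1/2}$ for $|x|\ge12r$, and $e^{2w}\le e^6$ for $|x|\ge Lr$. As $r\le1/N$,
\[
N\int_Ae^{2w}\le CN(Lr)^3r^{-1/2}+CN\eta^3\to0 .
\]

If $a=0$, then $NrL\to0$. By \eqref{gradw}, $3L\ge w(r)\ge cZ_N/(Nr)$, and so $Z_N\to0$.

If $a>0$, set $\omega_N(y)=w(ry)/\log N$ and $m_N(y)=Nr^3(e^{w(ry)}-1)$. Then
\[
-(Nr\log N)\Delta\omega_N=\chi-m_N\quad\text{in }B_{\eta/r},\qquad 0\le m_N\le\|\chi\|_\infty,\qquad Nr^3=N^{-2+o(1)} .
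\]
By \eqref{maxw}, \eqref{decay} and elliptic regularity, a subsequence of $\omega_N$ converges in $C^1_{\rm loc}$ to a radial nonincreasing function $\omega$ with $0\le\omega\le\min(2,C/|y|)$. We may also assume that $m_N\rightharpoonup m$ weakly-$*$ in $L^\infty$.

The set $\{\omega=2\}$ is a closed ball of radius $b\ge0$ or is empty; in the latter case put $b=0$. Outside this set, $m_N\le N^{\omega_N-2+o(1)}\to0$. In its interior $\Delta\omega=0$. Therefore $m=\chi\mathbf 1_{|y|<b}$ and $-a\Delta\omega=\chi\mathbf 1_{|y|>b}$, which gives
\[
a\,\omega(0)=\int_{|y|>b}\frac{\chi(y)}{4\pi|y|}\,\dd y .
\]
If $b>0$, then $\omega(0)=2$, so $a<a_*$ and $b=b(a)$. If $b=0$, then $\omega(0)\le2$ gives $a\ge a_*$. Thus $b=b(a)$ in all cases. Since $\int_{|y|>12}m_N\to0$ by the first limit in \eqref{tail}, we conclude that $Z_N=1-\int m_N\to1-\int m=Z(a)$.
\end{proof}

We now place this profile around the ions. Let $\ell(x)=\min_i|x-x_i|$. Let $V_1,\dots,V_N$ be the Voronoi partition of $\T^d$, with ties given to the smallest index. Put
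\[
w_i=w(\cdot-x_i),\qquad W=w(\ell)=\max_iw_i,\qquad
\cD=\frac12\sum_{i=1}^N\int_{\T^d\setminus V_i}|\nabla w_i|^2 .
\]
Let $\zeta=\vartheta(\cdot/(12r))$ in case (III), and $\zeta=0$ otherwise. Put
\[
\zeta_i=\zeta(\cdot-x_i),\qquad U=\zeta(\ell),\qquad \xi^*=(1-U)\xi\quad\text{for any function }\xi .
\]
Finally, define
\[
\Omega=\Omega'=\emptyset\ \text{ in (I)},\qquad
\Omega=\Omega'=\{\ell<\eta\}\ \text{ in (II)},\qquad
\Omega=\{\ell<\eta\},\ \ \Omega'=\{12r\le\ell<\eta\}\ \text{ in (III)}.
\]
Then $W=U=0$ outside $\Omega$, and $U=1$ on $\Omega\setminus\Omega'$. On $V_i$ we have $W=w_i$ and $U=\zeta_i$.

From now on $o(1)$ is uniform in $X$, and in the functions $\xi,\phi,u$ ranging over bounded subsets of $C^1$. Proposition \ref{prop-w} and the bound $N\int|\nabla\zeta|^2\le CNr$ in case (III) give
\begin{equation}\label{small}
|\Omega|+\int_{\Omega'}e^{2W}+\|\nabla W\|_{L^1}+\|\xi^*-\xi\|_{H^1}=o(1).
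\end{equation}

\section{The Solution $\Phi$ to the Poisson--Boltzmann Equation}\label{sec3}
Define
\[
\cJ(\Psi)=\int\Big(\Psi\mu-\frac12|\nabla\Psi|^2-e^\Psi\Big),\qquad \cF(X)=\max_{\Psi\in H^1}\cJ(\Psi).
\]
The functional $-\cJ$ is strictly convex, and it is coercive because $\int\mu=1$. The maximizer of $\cJ$ is the smooth solution $\Phi$ in \eqref{ions}, and it depends smoothly on $X$ by the implicit function theorem. Hence $\nabla_{x_i}\cF=N^{-1}(\chi_r*\nabla\Phi)(x_i)$. The system \eqref{ions} is therefore globally well posed, and it conserves
\begin{equation}\label{energy}
\frac1{2N}\sum_i|v_i|^2+\cF(X).
\end{equation}

Let $\Psi$ be Lipschitz and $\psi=\Phi-\Psi$. Expanding $\cJ$ at $\Phi$ and at $\Psi$ gives, respectively,
\begin{align}
\cF-\cJ(\Psi)&=\int\Big(\frac12|\nabla\psi|^2+e^\Psi h(\psi)\Big),\label{id1}\\
\cF-\cJ(\Psi)&=\langle\mu+\Delta\Psi-e^\Psi,\psi\rangle-\int\Big(\frac12|\nabla\psi|^2+e^\Psi(e^\psi-1-\psi)\Big).\label{id2}
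\end{align}

\begin{lemma}\label{lem-max}
For every $X$, we have $-L-C\le\Phi\le dL+C$.
\end{lemma}
\begin{proof}
At a maximum of $\Phi$, $e^\Phi\le\mu\le Cr^{-d}$. For the lower bound, choose $C_0$ with $|r\,g*\mu|\le C_0$, and put $\underline\Phi=r\,g*\mu-L-C_0$. Then $-\Delta\underline\Phi+e^{\underline\Phi}\le r(\mu-1)+r\le\mu$, so $\Phi\ge\underline\Phi$.
\end{proof}

The next lemma shows that a smooth test function sees the charge $Z$.

\begin{lemma}\label{lem-charge}
For $\xi\in C^1(\T^d)$,
\[
\int\big(\xi^*\mu-\nabla W\cdot\nabla\xi^*\big)=Z\int\xi\,\dd\nu+o(1)\big(1+\cD^{1/2}\big).
\]
\end{lemma}
\begin{proof}
In cases (I) and (II), $\xi^*=\xi$ and $Z=1$, so the claim follows from \eqref{small}. In case (III), $\xi^*\mu=0$. By \eqref{small}, the left-hand side equals
\[
\sum_i\int_{V_i}\xi\,\nabla w_i\cdot\nabla\zeta_i+o(1).
\]
Replacing each $V_i$ by $\T^d$ changes the sum by at most $C\cD^{1/2}(Nr)^{1/2}$. On the support of $\zeta_i$ we have $\xi=\xi(x_i)+O(r)$ and $\nabla w_i\cdot\nabla\zeta_i\ge0$. It remains to note that, by \eqref{w} and \eqref{tail},
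\[
N\int\nabla w\cdot\nabla\zeta=1-N\int\zeta(e^w-1)=Z+o(1).\qedhere
\]
\end{proof}

Given a smooth function $\phi$, our expansion is
\begin{equation}\label{expansion}
\Phi=\Psi+\psi,\qquad \Psi=\phi^*+W .
\end{equation}
The factor $1-U$ makes $\Psi$ independent of $\phi$ where the electrons condense. We define
\begin{align*}
\cG&=\int\Big(\frac12|\nabla\psi|^2+e^\Psi h(\psi)\Big),\\
\cP&=\cF(X)-S_N-Z\int\phi\,\dd\nu+\int\Big(\frac12|\nabla\phi|^2+e^\phi\Big).
\end{align*}
Note that $e^\Psi\ge c$. We also write
\begin{equation}\label{E}
e^\Psi=(e^W-1)+e^\phi+E .
\end{equation}
The function $E$ vanishes outside $\Omega$, equals $1-e^\phi$ on $\Omega\setminus\Omega'$, and is bounded by $Ce^W$ on $\Omega'$. So $\|E\|_{L^2}=o(1)$ by \eqref{small}.

\begin{proposition}\label{prop-coer}
For every $X$,
\begin{equation}\label{coer}
\cP\ge\cG+\frac12\cD-o(1).
\end{equation}
If $\min_{i\ne j}|x_i-x_j|>2\eta$, then $\cP=\cG+o(1)$.
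\end{proposition}
\begin{proof}
By \eqref{id1}, $\cF=\cJ(\Psi)+\cG$. By \eqref{E},
\[
\cJ(\Psi)=\int\Big(W\mu-\frac12|\nabla W|^2-e^W+1\Big)+\int\big(\phi^*\mu-\nabla W\cdot\nabla\phi^*\big)-\int\Big(\frac12|\nabla\phi^*|^2+e^\phi+E\Big).
\]
Since $W\ge w_i$ everywhere and $W=w_i$ on $V_i$,
\[
\int W\mu\ge\int w\chi_r,\qquad \frac12\int|\nabla W|^2=\frac N2\int|\nabla w|^2-\cD,\qquad \int(e^W-1)\le N\int(e^w-1).
\]
The first integral in $\cJ(\Psi)$ is thus at least $S_N+\cD$. For a separated configuration it equals $S_N$, and $\cD=0$. Lemma \ref{lem-charge} and \eqref{small} evaluate the other two integrals.
\end{proof}

\begin{proposition}\label{prop-ini}
Let the positions be prepared for $\rho^\ini$.
\begin{itemize}
\item[(i)] If $Z>0$ and $\phi$ is a smooth solution of $-\Delta\phi+e^\phi=Z\rho^\ini$, then $\cP\to0$.
\item[(ii)] If $Z=0$, then $\limsup(\cF-S_N)\le0$.
\end{itemize}
\end{proposition}
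\begin{proof}
Let $\sigma=\chi_r$ in case (I). Otherwise let $\sigma$ be the uniform probability measure on $\partial B_\eta$. Put $\tilde\nu=\sigma*\nu$. The supports of the $w_i$ are disjoint, so in all cases
\begin{equation}\label{Weq}
-\Delta W+e^W-1=\mu-Z_N\tilde\nu .
\end{equation}
Since $\Delta g\le1$ and $\sigma*\sigma$ is radial, $g*\sigma*\sigma\le g+C(r+\eta)^2$. Also $\|\sigma\|_{-1}^2\le CG(\eta)$. Therefore
\[
\|\tilde\nu\|_{-1}^2\le\frac1{N^2}\sum_{i\ne j}g(x_i-x_j)+C(r+\eta)^2+\frac{CG(\eta)}N\to\|\rho^\ini\|_{-1}^2 .
\]
Together with $\tilde\nu\rightharpoonup\rho^\ini$, this gives $\tilde\nu\to\rho^\ini$ strongly in $H^{-1}$. Below, $\bar\psi$ denotes the mean of $\psi$.

(i) By \eqref{E} and \eqref{Weq},
\[
\mu+\Delta\Psi-e^\Psi=Z_N\tilde\nu-Z\rho^\ini+\Delta(\phi^*-\phi)-E .
\]
The $H^{-1}$ norm $\varepsilon_N$ of this residual tends to zero. Jensen's inequality gives $\int(e^\psi-1-\psi)\ge e^{\bar\psi}-1-\bar\psi\ge|\bar\psi|-1$. For large $N$ we have $e^\Psi\ge\varepsilon_N$, so \eqref{id2} and Poincar\'e's inequality yield
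\[
\cG\le\varepsilon_N\big(C\|\nabla\psi\|_{L^2}+|\bar\psi|\big)-\frac12\|\nabla\psi\|_{L^2}^2-\varepsilon_N(|\bar\psi|-1)\le C\varepsilon_N .
\]
Now apply Proposition \ref{prop-coer}.

(ii) Use \eqref{id2} with $\Psi=W$. Here $\cJ(W)=S_N-1$, the residual is $Z_N\tilde\nu-1$, and $e^W\ge1$. Thus
\[
\cF-S_N\le Z_N\langle\tilde\nu,\psi\rangle-\frac12\|\nabla\psi\|_{L^2}^2-\int e^\psi
\le\frac12Z_N^2\|\tilde\nu\|_{-1}^2+Z_N\bar\psi-e^{\bar\psi}\le\frac12Z_N^2\|\tilde\nu\|_{-1}^2\to0 .\qedhere
\]
\end{proof}

\section{Estimates for the Work of the Forces}\label{sec4}
In this section $Z>0$, and $[\rho,u,\phi]$ is the solution in Theorem \ref{thm1} at a fixed time. We estimate
\[
\mathcal W=\frac1N\sum_i\int u(x_i)\cdot\nabla\Phi\,\chi_i .
\]
The stress tensor
\[
\sT[\varphi]=\nabla\varphi\otimes\nabla\varphi-\Big(\frac12|\nabla\varphi|^2+e^\varphi\Big)I
\]
has divergence $(\Delta\varphi-e^\varphi)\nabla\varphi$. So for every smooth vector field $z$,
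\begin{equation}\label{stress}
\int z\cdot\nabla\varphi\,(e^\varphi-\Delta\varphi)=\int\nabla z:\sT[\varphi].
\end{equation}

\subsection{Nearest neighbours}
In cases (II) and (III), let
\[
\ell_i=\min_{j\ne i}|x_i-x_j|,\qquad \hat\ell_i=\min\big(\eta,\max(\ell_i,r)\big).
\]

\begin{lemma}\label{lem-nn}
In cases {\rm(II)} and {\rm(III)},
\begin{equation}\label{nn}
\frac1{N^2}\sum_iG(\hat\ell_i)\le C\cD+o(1).
\end{equation}
In case {\rm(III)},
\begin{equation}\label{count}
\frac LN\,\#\{i:\ell_i<48r\}\le C\cD+o(1).
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $0<\ell_i<\eta$, and let $x_j$ be a nearest neighbour of $x_i$. Let $\tau\in[\ell_i,\eta]$. On the sphere $|x-x_i|=\tau$, the points with $(x-x_i)\cdot(x_j-x_i)>\tau\ell_i/2$ are strictly closer to $x_j$ than to $x_i$. They fill at least a quarter of the sphere and lie outside $V_i$. By \eqref{gradw} and $Z_N\to Z>0$,
\[
\int_{\T^d\setminus V_i}|\nabla w_i|^2\ge\frac c{N^2}\big(G(\hat\ell_i)-G(\eta)\big).
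\]
This bound is trivial if $\ell_i\ge\eta$. If several ions share a position, all of them but one have an empty cell, so the bound holds for at least half of them. Summing, and using $G(\eta)/N\to0$, we get \eqref{nn}. In case (III) we have $1/(Nr)\ge cL$, and \eqref{count} follows.
\end{proof}

In cases (II) and (III), we call the ion $i$ \emph{isolated} if $\ell_i\ge4r$, and \emph{crowded} otherwise. In case (I) we call every ion crowded. For an isolated ion put $\eta_i=\hat\ell_i/4\ge r$. The balls $B(x_i,2\eta_i)$ are disjoint, and they lie in $V_i\cap\Omega$. Define
\[
\tilde u=u+\sum_{i\ \rm isolated}\vartheta\Big(\frac{x-x_i}{\eta_i}\Big)\big(u(x_i)-u\big),\qquad \Omega_0=\bigcup_{i\ \rm isolated}B(x_i,\eta_i).
\]
Then $\|\nabla\tilde u\|_\infty\le C$, and $\tilde u(x_i)=u(x_i)$ for every $i$. Moreover $\tilde u=u$ outside $\Omega$, and $\nabla\tilde u=0$ on $\Omega_0$. By \eqref{stress},
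\begin{equation}\label{split}
\mathcal W=\int\nabla\tilde u:\sT[\Phi]+\sum_{i\ \rm crowded}I_i,\qquad I_i=\frac1N\int\big(u(x_i)-\tilde u\big)\cdot\nabla\Phi\,\chi_i .
\end{equation}

\begin{lemma}\label{lem-near}
We have $\displaystyle\int_{\Omega\setminus\Omega_0}\big(|\nabla\Phi|^2+e^\Phi\big)\le C(\cG+\cD)+o(1)$.
\end{lemma}
\begin{proof}
Case (I) is trivial. In the other cases, \eqref{h} and \eqref{small} bound the integral by
\[
C\cG+C\int_{\Omega\setminus\Omega_0}\big(|\nabla W|^2+e^W\big)+o(1).
\]
By \eqref{gradw}, $\int_{V_i\setminus\Omega_0}|\nabla w_i|^2\le CG(\hat\ell_i)/N^2$ for both isolated and crowded ions. So \eqref{nn} controls the gradient term.

The integral of $e^W$ over $\Omega'$ is $o(1)$. The set $\Omega\setminus\Omega'$ is nonempty only in case (III), where it equals $\{\ell<12r\}$. If $\ell_i\ge48r$, its intersection with $V_i$ lies in $\Omega_0$. Every other ion contributes at most $\int_{B_\eta}e^w\le2/N$, and we conclude by \eqref{count}.
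\end{proof}

\subsection{Crowded ions}
\begin{lemma}\label{lem-crowd}
We have $\displaystyle\sum_{i\ \rm crowded}|I_i|\le C(\cG+\cD)+o(1)$.
\end{lemma}
\begin{proof}
On the support of $\chi_i$, $|u(x_i)-\tilde u|\le Cr$. Hence the divergence of $(u(x_i)-\tilde u)\chi_i$ is bounded in $L^1$. We can either integrate by parts and use Lemma \ref{lem-max}, or apply the Cauchy--Schwarz inequality. This gives the two bounds
\begin{equation}\label{two}
|I_i|\le\frac{CL}N,\qquad
|I_i|\le\frac CN\Big(r+r^{1-d/2}\|\nabla(\Phi-\phi)\|_{L^2(B(x_i,r))}\Big).
\end{equation}
In case (III), the first bound and \eqref{count} prove the lemma.

In cases (I) and (II), we have $\Psi=\phi+W$ and $\|\Psi\|_\infty=o(L)$. Divide $\T^d$ into equal cubes with side in $[r/2,r]$. For each cube $Q$ containing the centre of a crowded ion, let $NM_Q$ be the number of such centres, and let $y_Q$ be one of them. Put
\[
B_Q=B(y_Q,6r),\qquad A_Q=\|\nabla(\Phi-\phi)\|_{L^2(B_Q)} .
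\]
The balls $B_Q$ have bounded overlap, and $\sum_QM_Q\le1$. The function $\vartheta((x-y_Q)/(3r))$ equals one on all the ions centred in $Q$. Testing the equation for $\Phi$ with it, we obtain
\[
M_Q\le C_1r^{d-1}+C_1r^{d/2-1}A_Q+\int_{B_Q}e^\Phi .
\]

Suppose first that $M_Q\le3C_1r^{d-1}$ or $M_Q\le3C_1r^{d/2-1}A_Q$. Then $r^{2-d}M_Q^2\le C(rM_Q+A_Q^2)$. By the second bound in \eqref{two}, the crowded ions of $Q$ contribute at most
\[
C\big(rM_Q+r^{1-d/2}M_QA_Q\big)\le C\big(rM_Q+A_Q^2\big).
\]

Otherwise $M_Q>3C_1r^{d-1}$ and $\int_{B_Q}e^\Phi\ge M_Q/3$. The set $B_Q\cap\{\Phi\le L/2\}$ carries an electron mass of at most $Cr^{d-1/2}\le M_Q/6$. On the rest of $B_Q$ we have $\psi\ge L/2-o(L)$, and therefore
\[
e^\Psi h(\psi)\ge e^\Phi(\psi-1)\ge\frac L4e^\Phi .
\]
By the first bound in \eqref{two}, the crowded ions of $Q$ now contribute at most
\[
CLM_Q\le C\int_{B_Q}e^\Psi h(\psi).
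\]

We sum over $Q$ and use $\Phi-\phi=\psi+W$:
\[
\sum_{i\ \rm crowded}|I_i|\le Cr+C\cG+C\sum_Q\int_{B_Q}|\nabla W|^2 .
\]
The last sum vanishes in case (I). In case (II), \eqref{gradw} bounds it by $Cr^{2-d}N^{-2}$ times the number of crowded ions. Since $r^{2-d}\le CG(\hat\ell_i)$ for each such ion, \eqref{nn} completes the proof.
\end{proof}

\subsection{Cancellation of the linear terms}
Let $D_t=\partial_t+u\cdot\nabla$, and put
\[
\mathcal B(\xi,\psi)=\int\big(\nabla\xi\cdot\nabla\psi+e^\phi\xi\psi\big).
\]

\begin{proposition}\label{prop-work}
There is $c_0>0$ with the following property. If $\cG\le c_0$, then $\|\psi\|_{H^1}^2\le C\cG$ and, for $\xi\in C^1(\T^d)$,
\begin{align}
Z\int\xi\,\dd(\nu-\rho)&=\mathcal B(\xi,\psi)+O(\cG+\cD)+o(1),\label{dens}\\
\mathcal W-Z\int\rho\,u\cdot\nabla\phi&=\mathcal B(D_t\phi,\psi)+O(\cG+\cD)+o(1).\label{work}
\end{align}
\end{proposition}
\begin{proof}
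By \eqref{h}, $\int\min(\psi^2,1)\le C\cG$. If $c_0$ is small, the set $\{|\psi|\le1\}$ has measure at least $1/2$, and Poincar\'e's inequality gives $\|\psi\|_{H^1}^2\le C\cG$. Outside $\Omega$ we have $\Psi=\phi$. Hence \eqref{h} and \eqref{small} imply
\begin{equation}\label{quad}
\int_{\T^d\setminus\Omega}e^\phi(e^\psi-1-\psi)\le C\cG,\qquad
\int_\Omega\big(1+|\psi|+|\nabla\psi|\big)=o(1),\qquad
\int_{\Omega'}e^\Phi\le C\cG+o(1).
\end{equation}

\emph{Step 1. Proof of \eqref{dens}.} Test the equation for $\Phi$ with $\xi^*$, which vanishes on $\Omega\setminus\Omega'$. By \eqref{small} and \eqref{quad},
\begin{align*}
\int\big(\xi^*\mu-\nabla W\cdot\nabla\xi^*\big)&=\int\big(\nabla(\phi^*+\psi)\cdot\nabla\xi^*+e^\Phi\xi^*\big)\\
&=\int\big(\nabla\phi\cdot\nabla\xi+e^\phi\xi\big)+\mathcal B(\xi,\psi)+O(\cG)+o(1).
\end{align*}
The first integral on the last line is $Z\int\rho\xi$. Lemma \ref{lem-charge} now gives \eqref{dens}.

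\emph{Step 2. Proof of \eqref{work}.} By \eqref{split} and Lemmas \ref{lem-near} and \ref{lem-crowd},
\[
\mathcal W=\int_{\T^d\setminus\Omega}\nabla u:\sT[\phi+\psi]+O(\cG+\cD)+o(1).
\]
Let $\sT'[\phi]\psi$ be the linearization of $\sT$ at $\phi$. Then
\[
\sT[\phi+\psi]-\sT[\phi]-\sT'[\phi]\psi=\nabla\psi\otimes\nabla\psi-\Big(\frac12|\nabla\psi|^2+e^\phi(e^\psi-1-\psi)\Big)I .
\]
With \eqref{quad}, it follows that
\[
\mathcal W=\int\nabla u:\sT[\phi]+\int\nabla u:\sT'[\phi]\psi+O(\cG+\cD)+o(1).
\]
By \eqref{stress}, the first integral equals $Z\int\rho\,u\cdot\nabla\phi$. Linearizing \eqref{stress} at $\phi$ gives
\[
\int\nabla u:\sT'[\phi]\psi=Z\int\rho\,u\cdot\nabla\psi+\mathcal B(u\cdot\nabla\phi,\psi).
\]
Finally, \eqref{ep} implies $(-\Delta+e^\phi)\partial_t\phi=-Z\nabla\cdot(\rho u)$. So $Z\int\rho\,u\cdot\nabla\psi=\mathcal B(\partial_t\phi,\psi)$, and \eqref{work} follows.
\end{proof}

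\section{Modulated Energy Estimates}\label{sec5}
We now prove Theorem \ref{thm1}. Assume first that $r>0$, and set
\[
\mathcal K=\frac1{2N}\sum_i|v_i-u(t,x_i)|^2,\qquad \mathcal H=\mathcal K+\cP .
\]
By the conservation of \eqref{energy}, $\mathcal H$ differs by a constant from
\[
\frac1N\sum_i\Big(\frac12|u(t,x_i)|^2-v_i\cdot u(t,x_i)-Z\phi(t,x_i)\Big)+\int\Big(\frac12|\nabla\phi|^2+e^\phi\Big).
\]
The equations \eqref{ep} give
\[
\frac{\dd}{\dd t}u(t,x_i)=(v_i-u)\cdot\nabla u-Z\nabla\phi,\qquad
\frac{\dd}{\dd t}\int\Big(\frac12|\nabla\phi|^2+e^\phi\Big)=Z\int\rho\,\partial_t\phi .
\]
Since $-\frac1N\sum_i\dot v_i\cdot u(t,x_i)=\mathcal W$, we obtain
\[
\frac{\dd\mathcal H}{\dd t}=-\frac1N\sum_i\nabla u(t,x_i):(v_i-u(t,x_i))^{\otimes2}
+\mathcal W-Z\int\rho\,u\cdot\nabla\phi-Z\int D_t\phi\,\dd(\nu-\rho).
\]
Apply \eqref{work}, and \eqref{dens} with $\xi=D_t\phi$. The two terms $\mathcal B(D_t\phi,\psi)$ cancel. Together with \eqref{coer}, this yields a sequence $\varepsilon_N\to0$ such that
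\[
\mathcal K+\cG+\frac12\cD\le\mathcal H+\varepsilon_N,\qquad
\frac{\dd\mathcal H}{\dd t}\le C(\mathcal H+\varepsilon_N)\quad\text{whenever }\mathcal H+\varepsilon_N\le c_0 .
\]
By Proposition \ref{prop-ini}(i), $\mathcal H(0)\to0$. Gronwall's inequality and a continuity argument give
\[
\sup_{0\le t\le T}(\mathcal K+\cG+\cD)\to0 .
\]
Now \eqref{conv} follows from \eqref{dens}.

Next, $\nabla\Phi-\nabla\phi=\nabla\psi+\nabla W+\nabla(\phi^*-\phi)$ tends to zero in $L^1$ by \eqref{small}. Therefore
\[
e^\Phi=\mu+\Delta\Phi\rightharpoonup\rho+\Delta\phi=e^\phi+(1-Z)\rho .
\]

It remains to treat $d=2$ with $r_N=0$. By Proposition \ref{prop-pt} below, we can choose $r_N'\in(0,1/N)$ such that the trajectories of \eqref{ions} with radius $r_N'$ stay within $1/N$ of those of \eqref{points} on $[0,T]$. The assumptions on the data do not involve the radius, and no lower bound on it was used for $d=2$. So \eqref{conv} holds for the radii $r_N'$, and hence for point ions. This proves Theorem \ref{thm1}. \hfill$\square$

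\section{Ions Below the Critical Radius}\label{sec6}
In this section we prove Theorem \ref{thm2}.

\subsection{Failure of the mean-field limit}
Let $Nr\log N\to0$. This is case (III) with $Z=0$. For $k>0$, Proposition \ref{prop-coer} with $\phi\equiv-k$ gives
\[
\inf_X\cF(X)\ge S_N-e^{-k}-o(1).
\]
By Proposition \ref{prop-ini}(ii) and Remark \ref{iid}, $\cF(X^\ini)\le S_N+o(1)$ in probability. Since $k$ is arbitrary, \eqref{nowork} follows from the conservation of \eqref{energy} and the law of large numbers.

Now let $f^\ini=\rho^\ini M$, and put $\theta=\frac13\int|v|^2M\,\dd v$. For the solution of \eqref{vp}, set
\[
K(t)=\frac12\iint|v|^2f\,\dd x\,\dd v,\qquad j=\int vf\,\dd v .
\]
Then $K'=-\int j\cdot\nabla\phi$. At $t=0$ we have $j=0$ and $\partial_tj=-\theta\nabla\rho^\ini-\rho^\ini\nabla\phi$. Using $\rho^\ini=e^\phi-\Delta\phi$, we find
\[
K'(0)=0,\qquad K''(0)=\int\rho^\ini|\nabla\phi|^2+\theta\int\big(|\Delta\phi|^2+e^\phi|\nabla\phi|^2\big)>0,
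\]
because $\phi(0)$ is not constant. Hence $K(t)>K(0)$ on some interval $(0,t_0]$.

Fix $t\in(0,t_0]$, and choose $R$ such that $|v|^2\le R$ on the support of $f(t)$. By \eqref{nowork}, with probability tending to one, the integral of $\min(|v|^2,R)$ against the empirical measure is at most $2K(0)+\varepsilon$. Its integral against $f(t)$ is $2K(t)>2K(0)$. This proves (i).

\subsection{Free transport}
Let $r\le N^{-5}$ and $\kappa=1-\vartheta(\ell/r)$. Then $\kappa\mu=0$ and $\int|\nabla\kappa|^2\le CNr$. By Lemma \ref{lem-max}, $1\le\Phi+2L\le6L$. Testing the equation for $\Phi$ with $\kappa^2(\Phi+2L)$ gives, for every $X$,
\begin{equation}\label{cacc}
\int_{\{\ell\ge2r\}}\big(|\nabla\Phi|^2+e^\Phi\big)\le CL^2\int|\nabla\kappa|^2\le CNrL^2 .
\end{equation}

Put $\beta=N^{-5/4}$, and suppose that all the distances $|x_i-x_j|$ are at least $\beta$. Use \eqref{stress} with $\varphi=\Phi$ and $z=\vartheta(4(x-x_i)/\beta)\,e$, where $e$ is a unit vector. The left-hand side equals $-e\cdot\dot v_i/N$, and $\nabla z$ is supported in $\{\ell\ge2r\}$. So \eqref{cacc} gives
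\begin{equation}\label{force}
|\dot v_i|\le\frac{CN^2rL^2}{\beta}\le CN^{-7/4}(\log N)^2 .
\end{equation}

Fix $x_j^\ini$, $v_j^\ini$ and $v_i^\ini$. The free trajectories of $i$ and $j$ come within $2\beta$ of each other during $[0,T]$ only if $x_i^\ini$ lies in a tube of volume at most $C_T\beta^2$. Since $f^\ini$ is bounded with compact support, this happens for some pair with probability at most $C_TN^2\beta^2\to0$.

Outside this event, \eqref{force} shows that the true trajectories stay within $C_TN^{-7/4}(\log N)^2\ll\beta$ of the free ones, as long as all distances are at least $\beta$. By continuity this holds on all of $[0,T]$. This proves (ii), and completes the proof of Theorem \ref{thm2}. \hfill$\square$

\appendix
\section{Point ions in dimension two}\label{app}

\begin{proposition}\label{prop-pt}
Let $d=2$, let $N$ be fixed, and let the initial positions be distinct. Then \eqref{points} has a unique global solution. As $r\to0$, the solutions of \eqref{ions} converge to it uniformly on bounded time intervals.
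\end{proposition}
\begin{proof}
For $r\ge0$, with $\mu=\nu$ when $r=0$, write $\Phi=g*\mu+\Theta$. The equation for $\Phi$ becomes
\begin{equation}\label{Theta}
-\Delta\Theta+\gamma e^\Theta=1,\qquad \gamma=e^{g*\mu}.
\end{equation}
We have $\gamma\ge c$, and $\int\gamma^8\le\int e^{8g}<\infty$ by Jensen's inequality. For $r>0$, the maximum principle gives $\Theta\le C$, so $\Delta\Theta$ is bounded in $L^8$. The identity $\int\gamma e^\Theta=1$ then bounds the mean of $\Theta$. Thus $\Theta$ is bounded in $W^{2,8}$, uniformly in $r$ and $X$.

By monotonicity, \eqref{Theta} has at most one solution in $W^{2,8}$. Moreover, $\gamma\in L^4$ depends continuously on $(r,X)$ up to $r=0$. By compactness, $\Theta$ exists for $r=0$, and $\Theta\in C^1$ depends continuously on $(r,X)$.

Since $\nabla g$ is odd, the force in \eqref{ions} equals
\[
-\frac1N\sum_{j\ne i}(\nabla g*\chi_r*\chi_r)(x_i-x_j)-(\chi_r*\nabla\Theta)(x_i).
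\]
On the set of distinct positions, it converges locally uniformly to the force in \eqref{points}.

The limiting force is smooth on this set. To see this, fix $X^0$. For $X$ near $X^0$, choose diffeomorphisms $T_X$ of $\T^2$, smooth in $X$, which are the translation by $x_i-x_i^0$ near each $x_i^0$. For $r=0$, the quotient $(\gamma_X\circ T_X)/\gamma_{X^0}$ is jointly smooth in $X$ and $x$. The implicit function theorem applied to \eqref{Theta} shows that $\Theta_X\circ T_X\in W^{2,8}$ is smooth in $X$. Hence so is $\nabla\Theta_X(x_i)=\nabla(\Theta_X\circ T_X)(x_i^0)$. This gives local existence and uniqueness for \eqref{points}.

Finally, for $r>0$,
\[
\cF=\frac12\|\mu\|_{-1}^2+\int\Big(\Theta-\frac12|\nabla\Theta|^2\Big)-1 .
\]
The diagonal part of $\|\mu\|_{-1}^2$ does not depend on $X$. So the conservation of \eqref{energy} bounds $\sum_{i\ne j}(g*\chi_r*\chi_r)(x_i-x_j)$ from above, uniformly in time and in small $r$. Since $(g*\chi_r*\chi_r)(x)\ge-\frac1{2\pi}\log(|x|+2r)-C$, the distances between the ions have a positive lower bound, uniformly in time and in small $r$. The convergence and the global existence follow.
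\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} S. Alexander, P. M. Chaikin, P. Grant, G. J. Morales, P. Pincus and D. Hone, Charge renormalization, osmotic pressure, and bulk modulus of colloidal crystals: theory, \emph{J. Chem. Phys.} 80 (1984).
\bibitem{BGNS} C. Bardos, F. Golse, T. T. Nguyen and R. Sentis, The Maxwell--Boltzmann approximation for ion kinetic modeling, \emph{Phys. D} 376--377 (2018).
\bibitem{BLOP} D. Bartolucci, F. Leoni, L. Orsina and A. C. Ponce, Semilinear equations with exponential nonlinearity and measure data, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 22 (2005).
\bibitem{BCY} I. Ben-Porat, G.-Q. Chen and D. Yuan, Quantum quasi-neutral limits and isothermal Euler equations, preprint.
\bibitem{Br} Y. Brenier, Convergence of the Vlasov--Poisson system to the incompressible Euler equations, \emph{Comm. Partial Differential Equations} 25 (2000).
\bibitem{BMP} H. Brezis, M. Marcus and A. C. Ponce, Nonlinear elliptic equations with measures revisited, \emph{Ann. of Math. Stud.} 163 (2007).
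\bibitem{CKS} Y.-P. Choi, D. Koo and S. Song, Hydrodynamic limit from kinetic models with massless electrons to the ionic Euler--Poisson system, arXiv:2508.08482.
\bibitem{CM} D. Cioranescu and F. Murat, Un terme \'etrange venu d'ailleurs, \emph{Coll\`ege de France Seminar}, Vol. II, Pitman, 1982.
\bibitem{Do} R. L. Dobrushin, Vlasov equations, \emph{Funct. Anal. Appl.} 13 (1979).
\bibitem{EJW} L. Ertzbischoff, C. Jurja and K. Widmayer, Global dynamics in the 3D pressureless Euler--Poisson system for ions, arXiv:2606.19177.
\bibitem{GP} M. Griffin-Pickering, A probabilistic mean-field limit for the Vlasov--Poisson system for ions, arXiv:2410.10612.
\bibitem{GPI1} M. Griffin-Pickering and M. Iacobelli, Singular limits for plasmas with thermalised electrons, \emph{J. Math. Pures Appl.} 135 (2020), 199--255.
\bibitem{GPI2} M. Griffin-Pickering and M. Iacobelli, Global well-posedness for the Vlasov--Poisson system with massless electrons in the 3-dimensional torus, \emph{Comm. Partial Differential Equations} 46 (2021).
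\bibitem{GuoP} Y. Guo and B. Pausader, Global smooth ion dynamics in the Euler--Poisson system, \emph{Comm. Math. Phys.} 303 (2011).
\bibitem{HK} D. Han-Kwan, Quasineutral limit of the Vlasov--Poisson system with massless electrons, \emph{Comm. Partial Differential Equations} 36 (2011).
\bibitem{HKI} D. Han-Kwan and M. Iacobelli, The quasineutral limit of the Vlasov--Poisson equation in Wasserstein metric, \emph{Commun. Math. Sci.} 15 (2017).
\bibitem{HJ} M. Hauray and P.-E. Jabin, Particle approximation of Vlasov equations with singular forces: propagation of chaos, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 48 (2015).
\bibitem{LP} D. Lazarovici and P. Pickl, A mean field limit for the Vlasov--Poisson system, \emph{Arch. Ration. Mech. Anal.} 225 (2017), 1201--1231.
\bibitem{LW} F. Li and Y. Wang, Global Hilbert expansion for the ionic Vlasov--Poisson--Boltzmann system, arXiv:2601.02006.
\bibitem{Se} S. Serfaty, Mean field limit for Coulomb-type flows (with an appendix by M. Duerinckx and S. Serfaty), \emph{Duke Math. J.} 169 (2020).
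\bibitem{Va} J. L. V\'azquez, On a semilinear equation in $\mathbb{R}^2$ involving bounded measures, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 95 (1983).
\bibitem{YZW} Q. Ye, F. Zhou and W. Wu, Global compressible Euler--Poisson limit of the ionic Vlasov--Poisson--Boltzmann system for all cutoff potentials, arXiv:2601.08409.
\end{thebibliography}

\end{document}
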